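\documentclass{amsart}
\title{Dirac Distributions and the Grothendieck Rings of Wreath Product Deligne Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GZ}{\mathcal{G}_\infty^{\mathbb{Z}}(R)}
\newcommand{\GQ}{\mathcal{G}_\infty^{\mathbb{Q}}(R)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vl}{{\vec{\lambda}}}
\newcommand{\vm}{{\vec{\mu}}}
\newcommand{\vn}{{\vec{\nu}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

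\begin{document}

\begin{abstract}
Ryba associated a Hopf algebra $\mathcal{G}_\infty^{\mathbb{Z}}(R)$ to each ring $R$ with free additive group, generalising the Grothendieck rings of wreath product Deligne categories. His main theorem identifies it with the Hopf algebra of distributions at the identity of $(W \otimes_{\mathbb{Z}} R)^\times$, where $W$ denotes the Big Witt Vectors. We give a short proof from the definitions, by showing that the generating function which defines $\mathcal{G}_\infty^{\mathbb{Z}}(R)$ is the Dirac distribution of a variable point of the group. As an application, we obtain a presentation of $\mathcal{G}_\infty^{\mathbb{Z}}(R)$ over the integers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a ring $R$ whose additive group is free; it need not be commutative or of finite rank. In \cite{Ryba2}, Ryba defines $\GZ$ as the $\Z$-span of certain elements $Z_\vl$ in an infinite tensor power $\GQ$ of the enveloping algebra of $\Q \otimes R$. The $Z_\vl$ are the coefficients of an explicit generating function. The definition is motivated by the case where $R$ is the Grothendieck ring of a tensor category $\mathcal{C}$. There, by \cite{Ryba1}, it gives the Grothendieck ring of the category $S_t(\mathcal{C})$ of \cite{Mori}, for which generators had been found in \cite{Harman}.

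The main theorem of \cite{Ryba2} (Theorem 9.9) says that $\GZ$ is isomorphic, as a Hopf algebra, to the algebra $D$ of distributions supported at the identity on the formal neighbourhood $G$ of the identity in $(W \otimes R)^\times$. The proof given there, which is the only one we know of, compares structure constants. The $Z_\vl$ are shown to be a basis using the PBW theorem and the Cauchy identity. Their products are computed using the Baker--Campbell--Hausdorff formula. The Hopf structure is built from a presentation by generators and relations, and the coproducts of the $Z_\vl$ are computed. The results are then dualised and matched with the group law of $G$.

We need none of these steps. The universal property of the enveloping algebra gives a map $\Phi : \GQ \to \Q \otimes D$ which respects the Hopf structures from the outset. In the ghost coordinates of $G$, the generating function of the $Z_\vl$ is $\exp T(\log g)$, where $g$ is a point of $G$ and $T$ is the canonical map from the Lie algebra to its enveloping algebra. Differentiating along a one-parameter subgroup shows that
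\[
\Phi\bigl(\exp T(\log g)\bigr) = \delta_g,
\]
the Dirac distribution at $g$. The coefficients on the left span $\GQ$, and those on the right are a $\Z$-basis of $D$, so the theorem follows (Theorem \ref{main}). We do not need to know beforehand that the $Z_\vl$ are linearly independent, that their span is closed under the Hopf operations, or that it is independent of the basis of $R$ used to define it. All three are consequences.

The method is that of classical formal Lie theory. Cartier proved that the distributions on a formal Lie group in characteristic zero form the enveloping algebra of its Lie algebra (see \cite{Cartier1} and \cite{Gabriel}), and a related description of the enveloping algebra of an associative or pre-Lie algebra is given in \cite{OG}. Lemmas \ref{hopf_map} and \ref{exponential} are standard arguments of that theory. We do not invoke either result, since the bijectivity of $\Phi$ comes out of the same comparison of coefficients that identifies the integral forms. Our contribution is to apply these arguments to the generating function of the $Z_\vl$.

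Section 2 recalls symmetric functions and Witt vectors, and Section 3 defines the two objects to be compared. Section 4 contains the proof. Section 5 is an application, not needed for the main theorem: we derive an integral presentation of $\GZ$, which was left open in Remark 6.6 of \cite{Ryba2}. We do not discuss the $\lambda$-ring structure, which is a separate result of that paper.

\section{Background}

Unadorned tensor products are over $\Z$. The letter $A$ always denotes a commutative ring, and linear maps are extended $A$-linearly without change of notation.

\subsection{Symmetric Functions}
We follow \cite{Macdonald}. The ring of symmetric functions $\Lambda = \bigoplus_n \Lambda_n$ is the polynomial ring $\Z[e_1, e_2, \ldots]$ in the elementary symmetric functions, and it has a homogeneous $\Z$-basis of Schur functions $s_\lambda$. The power sums satisfy $\Q \otimes \Lambda = \Q[p_1, p_2, \ldots]$. Evaluating a symmetric function on the variables $\{x_i\} \cup \{y_j\}$, or on $\{x_i y_j\}$, gives ring homomorphisms $\Delta^{(+)}, \Delta^{(\times)} : \Lambda \to \Lambda \otimes \Lambda$ with
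\[
\Delta^{(+)}(p_l) = p_l \otimes 1 + 1 \otimes p_l, \qquad \Delta^{(\times)}(p_l) = p_l \otimes p_l.
\]
In particular $\Delta^{(+)}$ and its antipode $p_l \mapsto -p_l$ preserve degree, while $\Delta^{(\times)}(\Lambda_n) \subseteq \Lambda_n \otimes \Lambda_n$.

\subsection{Big Witt Vectors}
Let $W(A)$ be the set of ring homomorphisms $a : \Lambda \to A$. We regard $f \in \Lambda$ as a function on $W(A)$ and write $f(a)$ for $a(f)$. The maps $\Delta^{(+)}$ and $\Delta^{(\times)}$ induce an addition and a multiplication making $W(A)$ a commutative ring \cite{Hazewinkel}. By the formulae above, each \emph{ghost coordinate} $p_l : W(A) \to A$ is a ring homomorphism.

As in \cite{Cartier2}, let $\widehat{W}(A)$ consist of those $a$ whose coordinates $e_i(a)$ are nilpotent and almost all zero. Equivalently, $a$ kills $\Lambda_n$ for all large $n$. The statements about degrees show that $\widehat{W}(A)$ is an ideal. They also show that if finitely many of its elements are given, and $N \subseteq A$ is the nilpotent ideal generated by their coordinates, then any $k$-fold product of these elements has coordinates in $N^k$. Hence every element of $\widehat{W}(A) \otimes R$ is nilpotent.

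\section{General Setup}

Choose a $\Z$-basis $I$ of $R$. Let $\cO = \bigotimes_{U \in I} \Lambda^{(U)}$ be a tensor product of copies of $\Lambda$, and write $f^{(U)}$ for $f \in \Lambda$ placed in the factor $U$. A multipartition $\vl$ assigns a partition $\vl(U)$ to each $U \in I$, with finite total size $|\vl|$. The products $s_\vl = \prod_U s_{\vl(U)}^{(U)}$ form a $\Z$-basis of $\cO$. Recording the degree in each factor gives a multigrading of $\cO$ with pieces of finite rank, and we complete with respect to it when forming generating functions.

\subsection{The Integral Form}
Let $\g = \bigoplus_{l \geq 1} \Q \otimes R$. This is a nonunital associative algebra under the componentwise product, and hence a Lie algebra. Its enveloping algebra is
\[
\GQ = \mathcal{U}(\g) = \bigotimes_{l \geq 1} \mathcal{U}(\Q \otimes R).
\]
Let $T : \g \to \GQ$ be the canonical map, and let $T_l$ be its restriction to the $l$-th summand. We give $\GQ$ its usual Hopf structure, in which each $T(\xi)$ is primitive.

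\begin{definition}[Definitions 4.5 and 4.18 of \cite{Ryba2}] \label{def_Z}
The group $\GZ$ is the $\Z$-span of the elements $Z_\vl \in \GQ$ determined by
\[
\sum_\vl s_\vl \otimes Z_\vl = \prod_{l \geq 1} \exp T_l \Bigl( \log \Bigl( 1 + \sum_{U \in I} p_l^{(U)} U \Bigr) \Bigr).
\]
For any $U \in R$, we also put
\[
E_U(t) = \sum_{n \geq 0} e_n(U) t^n = \prod_{l \geq 1} \exp T_l \bigl( \log (1 - (-t)^l U) \bigr).
\]
\end{definition}

Being the exponential of a primitive series, $E_U(t)$ is grouplike. This is the property by which the Hopf structure is specified in \cite{Ryba2}.

\subsection{The Formal Neighbourhood and its Distributions}

\begin{definition}
The formal neighbourhood of the identity in $(W \otimes R)^\times$ is the group functor
\[
G(A) = 1 + \widehat{W}(A) \otimes R \ \subseteq \ (W(A) \otimes R)^\times.
\]
For $g = 1 + \sum_{U \in I} a_U \otimes U$ and $f \in \Lambda$, we put $f^{(U)}(g) = f(a_U)$.
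\end{definition}

Thus the $e_i^{(U)}$ are coordinates centred at the identity, and $G(A)$ is the set of ring homomorphisms $\cO \to A$ which kill almost all $s_\vl$.

\begin{definition}
Let $d_\vl : \cO \to \Z$ extract the coefficient of $s_\vl$. The group $D$ of distributions supported at the identity is the $\Z$-span of the $d_\vl$. Equivalently, it consists of the finite linear combinations of Taylor coefficients in the coordinates $e_i^{(U)}$. The \emph{Dirac distribution} of $g \in G(A)$ is evaluation at $g$, that is,
\[
\delta_g = \sum_\vl s_\vl(g) \, d_\vl \ \in \ A \otimes D.
\]
\end{definition}

These are the coordinates and distributions used in Section 9 of \cite{Ryba2}, where the translation by $1$ appears as an automorphism $\theta$. The next lemma says that linear maps out of $D$ may be defined, and compared, on Dirac distributions.

\begin{lemma} \label{yoneda}
Let $M$ be an abelian group. Every family of maps $G(A)^k \to A \otimes M$ which is natural in $A$ has the form $(g_1, \ldots, g_k) \mapsto L(\delta_{g_1} \otimes \cdots \otimes \delta_{g_k})$ for a unique linear map $L : D^{\otimes k} \to M$. If $M$ is a $\Q$-vector space, the same holds with $A$ restricted to $\Q$-algebras.
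\end{lemma}
\begin{proof}
For $n \geq 0$ and finite $J \subseteq I$, let $\cO_{J,n}$ be the quotient ring of $\cO$ obtained by killing those $s_\vl$ which have $|\vl| > n$ or are not supported on $J$. It is free of finite rank over $\Z$, and we have directed unions $G(A) = \bigcup \Hom_{\mathrm{ring}}(\cO_{J,n}, A)$ and $D = \bigcup \cO_{J,n}^*$. By Yoneda's lemma, natural maps $\Hom_{\mathrm{ring}}(\cO_{J,n}, A)^k \to A \otimes M$ correspond to elements of
\[
\cO_{J,n}^{\otimes k} \otimes M = \Hom_\Z \bigl( (\cO_{J,n}^*)^{\otimes k}, M \bigr),
\]
and the correspondence is given by the stated formula. Now take the limit over $(J,n)$. For the last assertion, replace $\cO_{J,n}$ by $\Q \otimes \cO_{J,n}$.
\end{proof}

In particular, the pair $(D, \delta)$ has a universal property which does not mention $I$. The usual Hopf structure on $D$ (convolution, and the transpose of the multiplication of functions) is given by
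\begin{equation} \label{dirac}
\delta_g \delta_h = \delta_{gh}, \qquad \delta_1 = 1, \qquad \Delta(\delta_g) = \delta_g \otimes \delta_g, \qquad \varepsilon(\delta_g) = 1, \qquad S(\delta_g) = \delta_{g^{-1}}.
\end{equation}
By Lemma \ref{yoneda}, these formulae define operations over $\Z$, and the Hopf axioms follow from the group axioms.

\section{The Generating Function as a Dirac Distribution}

In this section $A$ is a $\Q$-algebra, with nilradical $N_A$. The $p_l^{(U)}$ are homogeneous free generators of $\Q \otimes \cO$, so a point $g \in G(A)$ amounts to an arbitrary family of values $p_l^{(U)}(g) \in N_A$, almost all zero. As each $p_l$ is a ring homomorphism, it follows that $a \otimes U \mapsto (p_l(a) U)_{l \geq 1}$ is an isomorphism of nonunital rings $\widehat{W}(A) \otimes R \to N_A \otimes \g$. We use it to identify
\[
G(A) = 1 + N_A \otimes \g.
\]
Each $g \in G(A)$ is then $\exp \xi$ for a unique $\xi \in N_A \otimes \g$, whose $l$-th component is $\log(1 + \sum_U p_l^{(U)}(g) U)$. The images of different $T_l$ commute, so Definition \ref{def_Z}, evaluated at $g$, reads
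\begin{equation} \label{genfun}
\sum_\vl s_\vl(\exp \xi) \, Z_\vl = \exp T(\xi) \qquad (\xi \in N_A \otimes \g).
\end{equation}
Let $\partial : \g \to \Q \otimes D$ be the linear map sending $U \in I$, placed in the $l$-th summand, to the partial derivative with respect to $p_l^{(U)}$ at the identity. (This functional vanishes outside one multidegree, so it does lie in $\Q \otimes D$.) Taylor's formula to first order says that
\begin{equation} \label{taylor}
\delta_{1 + \alpha \xi} = 1 + \alpha \, \partial(\xi) \qquad (\xi \in A \otimes \g, \ \alpha \in A, \ \alpha^2 = 0).
\end{equation}

\begin{lemma} \label{hopf_map}
There is a unique homomorphism of Hopf algebras $\Phi : \GQ \to \Q \otimes D$ with $\Phi \circ T = \partial$.
\end{lemma}
\begin{proof}
Let $\xi, \eta \in \g$. Over $\Q[\alpha, \beta]/(\alpha^2, \beta^2)$ we have
\[
(1 + \alpha \xi)(1 + \beta \eta) = (1 + \beta \eta)(1 + \alpha \xi)(1 + \alpha \beta [\xi, \eta]).
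\]
Apply $\delta$, using \eqref{dirac} and \eqref{taylor}. The coefficient of $\alpha\beta$ gives $\partial(\xi) \partial(\eta) = \partial(\eta) \partial(\xi) + \partial([\xi, \eta])$. So $\partial$ extends uniquely to an algebra homomorphism $\Phi$ on $\mathcal{U}(\g)$. Each $\partial(\xi)$ is primitive by the Leibniz rule, so $\Phi$ respects the Hopf structures.
\end{proof}

\begin{lemma} \label{exponential}
For $\xi \in N_A \otimes \g$, we have $\delta_{\exp \xi} = \exp \partial(\xi)$.
\end{lemma}
\begin{proof}
Consider the polynomial $y(t) = \delta_{\exp(t \xi)} \in A[t] \otimes D$. Over $A[t, \alpha]/(\alpha^2)$ we have $\exp((t + \alpha)\xi) = \exp(t \xi)(1 + \alpha \xi)$. Applying $\delta$ gives $y(t + \alpha) = y(t)(1 + \alpha \, \partial(\xi))$, that is, $y'(t) = y(t) \partial(\xi)$. Since $y(0) = 1$, the coefficient of $t^n$ in $y(t)$ is $\partial(\xi)^n / n!$. Now put $t = 1$.
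\end{proof}

\begin{lemma} \label{spanning}
The $Z_\vl$ span $\GQ$ over $\Q$.
\end{lemma}
\begin{proof}
For $\xi \in \g$, apply \eqref{genfun} to $t\xi$ over $\Q[t]/(t^{n+1})$. The coefficient of $t^n$ shows that the span contains $T(\xi)^n$, for every $n \geq 0$. So for $\xi_1, \ldots, \xi_n \in \g$ it contains
\[
\sum_{K \subseteq \{1, \ldots, n\}} (-1)^{n - |K|} \, T \Bigl( \sum_{i \in K} \xi_i \Bigr)^n = \sum_{\sigma \in S_n} T(\xi_{\sigma(1)}) \cdots T(\xi_{\sigma(n)}).
\]
Because $[T(\xi), T(\eta)] = T([\xi, \eta])$, the right side is $n! \, T(\xi_1) \cdots T(\xi_n)$ plus a combination of shorter products. By induction on $n$, the span contains every product $T(\xi_1) \cdots T(\xi_n)$.
\end{proof}

\begin{theorem} \label{main}
Let $R$ be any ring which is free as a $\Z$-module. Then $\GZ$ is a Hopf algebra over $\Z$ under the operations of $\GQ$, it is an integral form of $\GQ$, and it does not depend on $I$. The map $\Phi$ restricts to an isomorphism of Hopf algebras
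\[
\GZ \xrightarrow{\ \sim\ } D, \qquad Z_\vl \mapsto d_\vl,
\]
onto the distributions supported at the identity on the formal neighbourhood of the identity in $(W \otimes R)^\times$.
\end{theorem}
\begin{proof}
Apply $\Phi$ to \eqref{genfun}. By Lemma \ref{exponential}, for every $\Q$-algebra $A$ and every $g = \exp \xi \in G(A)$,
\[
\sum_\vl s_\vl(g) \, \Phi(Z_\vl) = \exp \partial(\xi) = \delta_g = \sum_\vl s_\vl(g) \, d_\vl.
\]
The uniqueness in Lemma \ref{yoneda} gives $\Phi(Z_\vl) = d_\vl$. By Lemma \ref{spanning}, $\Phi$ therefore takes a spanning family to a basis. So it is an isomorphism of Hopf algebras over $\Q$, and $\GZ = \Phi^{-1}(D)$. Since $D$ is a Hopf algebra over $\Z$ and an integral form of $\Q \otimes D$, the corresponding statements hold for $\GZ$. Finally, $(D, \delta)$ does not depend on $I$, and \eqref{taylor} characterises $\partial$ without reference to $I$, so $\Phi^{-1}(D)$ does not depend on $I$ either.
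\end{proof}

\begin{remark}
By Lemma \ref{yoneda} with $M = \Z$, the full dual of $D$ is the algebra of functions on $G$. So the transpose of $\Phi$ identifies this algebra with $\GZ^*$, which is Theorem 9.7 of \cite{Ryba2}. The assumption made there, that $I$ contains the unit of $R$, is not needed.
\end{remark}

\section{Integral Relations between the \texorpdfstring{$E_U(t)$}{E\_U(t)}}

We now identify $\GZ$ with $D$. For $t \in A$, let $[t] \in W(A)$ be evaluation at the variables $(t, 0, 0, \ldots)$. Then $[uv] = [u][v]$ and $p_l([t]) = t^l$, and $[t] \in \widehat{W}(A)$ if $t$ is nilpotent. For $U \in R$, the $l$-th component of $\log(1 - [t] \otimes U)$ is $\log(1 - t^l U)$. So Definition \ref{def_Z} and Lemma \ref{exponential} give
\begin{equation} \label{E_dirac}
E_U(-t) = \delta_{1 - [t] \otimes U}
\end{equation}
modulo any power $t^m$. The point on the right is defined over $\Z[t]/(t^m)$, so every $e_n(U)$ lies in $\GZ$. Identities between such points now yield integral relations. To see when we have enough relations, we use the following basis, which is essentially that of \cite{Harman} and \cite{Ryba2}.

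\begin{proposition} \label{monomials}
Fix a total order on $\Z_{>0} \times I$. The ordered monomials in the $e_n(U)$, for $(n, U) \in \Z_{>0} \times I$, form a $\Z$-basis of $\GZ$.
\end{proposition}
\begin{proof}
By \eqref{dirac}, the coefficient of $d_\vl$ in $d_\vm d_\vn$ is the coefficient of $s_\vm(1 + x) s_\vn(1 + y)$ in $s_\vl(1 + x + y + xy)$. As $\Delta^{(\times)}$ doubles total degree, the last function is $s_\vl(1 + x + y)$ plus terms of total degree greater than $|\vl|$. So $D$ is a filtered ring, with $d_\vl$ in degree $|\vl|$, and the structure constants of $\gr D$ are those of $\Delta^{(+)}$ on $\cO$. In the Schur basis, $\Delta^{(+)}$ and the multiplication of $\Lambda$ have the same structure constants (Section I.5 of \cite{Macdonald}). Hence $d_\vl \mapsto s_\vl$ is a ring isomorphism $\gr D \to \cO$.

Now $s_\lambda(-[t]) = (-1)^{|\lambda|} s_{\lambda'}(t, 0, 0, \ldots)$, where $\lambda'$ is the conjugate partition. This equals $(-t)^n$ if $\lambda = (1^n)$, and zero if $\lambda$ is not a column. So for $U \in I$, equation \eqref{E_dirac} shows that $e_n(U)$ is the element $d_\vl$ for which $s_\vl = e_n^{(U)}$. The $e_n^{(U)}$ freely generate the commutative ring $\cO$, and the result follows.
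\end{proof}

A nonempty word in letters $X < Y$ is a \emph{Lyndon word} if it is lexicographically smaller than each of its nontrivial rotations. The Chen--Fox--Lyndon theorem states that every word is uniquely the concatenation of a weakly decreasing sequence of Lyndon words (Theorem 5.1.5 of \cite{Lothaire}). Summing over all words and taking inverses gives the identity of noncommutative power series
\begin{equation} \label{lyndon}
1 - X - Y = \prod_w (1 - w),
\end{equation}
where $w$ runs over Lyndon words in increasing order. Our use of it follows \cite{RS}, where it yields Amitsur's formula for the determinant of a sum of matrices. We write $|w|$ for the length of $w$, and $w(U,V)$ for its value at $X = U$, $Y = V$.

\begin{theorem} \label{presentation}
The ring $\GZ$ is presented by generators $e_n(U)$, for $n \geq 1$ and $U \in R$, and the following relations for $U, V \in R$, in which $E_U(t) = 1 + \sum_{n \geq 1} e_n(U) t^n$:
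\begin{align}
E_U(u) E_{VU}(-uv)^{-1} E_V(v) &= E_V(v) E_{UV}(-uv)^{-1} E_U(u), \label{commutation} \\
E_{U+V}(-t) &= \prod_w E_{w(U,V)}(-t^{|w|}). \label{addition}
\end{align}
\end{theorem}
\begin{proof}
We check the relations modulo an arbitrary power of the ideal $(t,u,v)$. As observed in \cite{Ryba2},
\[
(1 + X)(1 - YX)^{-1}(1 + Y) = (1 + Y)(1 - XY)^{-1}(1 + X),
\]
since each side is the sum of all alternating words. Put $X = -[-u] \otimes U$ and $Y = -[-v] \otimes V$, and apply $\delta$. By \eqref{dirac} and \eqref{E_dirac}, we get \eqref{commutation}. Putting $X = [t] \otimes U$ and $Y = [t] \otimes V$ in \eqref{lyndon} gives \eqref{addition} in the same way.

Let $B$ be the ring with the stated presentation, filtered by placing $e_n(U)$ in degree $n$. The coefficients of $u^i v^j$ in \eqref{commutation} and of $t^n$ in \eqref{addition} show that, modulo terms of lower degree,
\[
e_i(U) e_j(V) \equiv e_j(V) e_i(U), \qquad e_n(U + V) \equiv \sum_{i + j = n} e_i(U) e_j(V).
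\]
So $\gr B$ is commutative, and $U \mapsto E_U(t)$ induces a group homomorphism from $(R, +)$ to $1 + t (\gr B)[[t]]$. Therefore $\gr B$ is generated by the $e_n(U)$ with $U \in I$, and the ordered monomials in these elements span $B$. By Proposition \ref{monomials}, the map $B \to \GZ$ takes this spanning family to a basis, so it is an isomorphism.
\end{proof}

\begin{example}
The Lyndon words of length at most two are $X < XY < Y$. So the coefficient of $t^2$ in \eqref{addition} is
\[
e_2(U + V) = e_2(U) + e_1(U) e_1(V) + e_2(V) - e_1(UV),
\]
in agreement with Example 6.4 of \cite{Ryba2}.
\end{example}

\begin{remark}
The rational presentation in Theorem 6.5 of \cite{Ryba2} has, in place of \eqref{addition}, the additivity in $U$ of $F_U(t) = -\sum_{r \geq 1} \frac{\mu(r)}{r} \log E_{U^r}(-t^r)$, where $\mu$ is the M\"obius function. The same proof applies to it. Indeed $\log E_U(-t) = -\sum_{l,k \geq 1} T_l(U^k) t^{lk}/k$, so M\"obius inversion gives $F_U(t) = \sum_l T_l(U) t^l$, which is additive. The terms with $r > 1$ have lower filtration degree, so this relation again makes $U \mapsto E_U(t)$ a homomorphism in the associated graded ring.
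\end{remark}

\end{document}
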